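\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bXp}{\mathbf{X}^+}
\newcommand{\simto}{\overset{\sim}{\to}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sK}{\mathsf{K}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Disconnected reductive groups via weight spaces]{Representations of disconnected reductive groups\\ via highest weight spaces}
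\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Achar, Hardesty and Riche on groups with reductive identity component: (i)~the parametrization of the simple modules; (ii)~the highest weight structure on the category of representations; and (iii)~the bijectivity of the decomposition map over a strictly Henselian discrete valuation ring. All three are obtained by letting the normalizer of a Borel pair act on a highest weight space.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be an affine algebraic group over an algebraically closed field $\bk$. Suppose that its identity component $G^\circ$ is reductive, and put $A = G/G^\circ$. Achar, Hardesty and Riche~\cite{ahr} carried the basic representation theory of $G^\circ$ over to $G$. The purpose of this note is to give a simpler proof of each of their three main theorems (Theorems~2.16, 3.7 and~4.5 of the arXiv version):
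\begin{enumerate}
\item
Simple $G$-modules correspond to $A$-orbits of pairs $(\lambda,E)$, where $\lambda$ is a dominant weight and $E$ is a simple module over a twisted group algebra $\sA^\lambda$ of the stabilizer of $\lambda$ (Theorem~\ref{thm:simples}).
\item
If $|A|$ is invertible in $\bk$, the finite-dimensional $G$-modules form a highest weight category (Theorem~\ref{thm:hw}).
\item
For a group scheme of this kind over a strictly Henselian discrete valuation ring in which $|A|$ is invertible, the decomposition map between the Grothendieck groups of the two fibers is bijective (Theorem~\ref{thm:groth}).
\end{enumerate}
No result of~\cite{ahr} is used. Our statements are slightly more general: the first holds over any field when $G^\circ$ is split and $A$ is constant, and the third does not require mixed characteristic.

In~\cite{ahr}, the algebra $\sA^\lambda$ is built from chosen intertwiners between a simple $G^\circ$-module and its conjugates. We define it instead as a quotient of the group algebra of $N^\lambda$, the stabilizer of $\lambda$ in the normalizer $N$ of a Borel pair. It then acts on the $\lambda$-weight space $V_\lambda$ of \emph{every} $G$-module $V$. This shortens the proofs in three ways.
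\begin{itemize}
\item
The action of $A$ on pairs is conjugation in $N$. There are no cocycle identities to verify, and no isomorphisms between the algebras whose compatibility must be checked.
\item
A single universal property (Proposition~\ref{prop:univ}) gives the classification, the projectivity of standard modules, and the reduction of $\Ext$-vanishing to $G^\circ$.
\item
Weight spaces commute with base change, so the decomposition map can be computed on an arbitrary lattice. We need no integral Weyl modules, no integral intertwiners and no base change for $R\Hom$. The third theorem no longer depends on the second.
\end{itemize}

The ingredients have precedents. For compact Lie groups, $N$ is the ``large Cartan subgroup,'' and its use to classify irreducible representations is classical; see~\cite[Chapter~1]{vogan} and~\cite[Chapter~IV]{kv}. Section~\ref{sec:simples} adapts that idea, using the familiar argument for Verma modules. The closest work in arbitrary characteristic is that of Johnston, Mart\'in Duro and Rumynin~\cite{jmr}. They quote the classification from~\cite{ahr}, compare its data for $G$ and for the disconnected torus of $G$, and describe the representation ring of $G$ by restriction to that torus. An analogue of the second theorem for skew group algebras is due to Rodriguez Rasmussen~\cite{rr}, who also exploits summands of induced modules. Section~\ref{sec:groth} follows Serre's triangularity argument for connected groups~\cite{serre}, with weight spaces in place of characters. Lemma~\ref{lem:split} is a standard fact, and takes the place of Tits' deformation theorem in~\cite{ahr}.

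%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple modules}
\label{sec:simples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R$ be a field or a discrete valuation ring. Let $G$ be an affine $R$-group scheme with a closed normal split reductive subgroup $G^\circ$, such that the fppf quotient $G/G^\circ$ is the constant group scheme of a finite group $A$. This includes the groups of the introduction. Modules over a field are assumed to be finite-dimensional, and modules for group schemes are algebraic.

%--------------------------------------------------------------------------
\subsection{The normalizer of a Borel pair}
\label{ss:normalizer}
%--------------------------------------------------------------------------

Fix a split maximal torus $T \subset G^\circ$ and a Borel subgroup $B \supset T$. The roots of $B$ are taken to be negative, and $U^+$ denotes the unipotent radical of the opposite Borel subgroup. Write $\bX$ for the character lattice of $T$, with its usual order $\le$, and $\bXp$ for the set of dominant weights. Put
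\[
N = \{ n \in G(R) \mid nBn^{-1} = B,\ nTn^{-1} = T \}.
\]

\begin{lem}
\label{lem:N}
The sequence $1 \to T(R) \to N \to A \to 1$ is exact.
\end{lem}

\begin{proof}
Any two Borel pairs in $G^\circ$ are conjugate \'etale-locally, and the stabilizer of $(B,T)$ in $G^\circ$ is $T$; see~\cite[Exp.~XXII, \S 5, especially~5.8.3]{sga3}. Hence, for $a \in A$, the points of $G$ that lie over $a$ and normalize $(B,T)$ form an fppf $T$-torsor. As $T$ is split and $R$ is local, this torsor has an $R$-point, by Hilbert's Theorem~90.
\end{proof}

Choose a lift $n_a \in N$ of each $a \in A$. Then $G = \bigsqcup_a n_a G^\circ$; in particular $G$ is flat.

The group $N$ acts on $\bX$ through $A$, by $(n\lambda)(t) = \lambda(n^{-1}tn)$. It permutes the positive roots and the positive coroots. It therefore normalizes $U^+$ and preserves $\bXp$, the order $\le$, and the function $\hgt(\lambda) = \sum_{\alpha>0} \langle \lambda, \alpha^\vee \rangle$. Since $\mu < \lambda$ implies $\hgt(\mu) < \hgt(\lambda)$, we see that
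\begin{equation}
\label{eqn:incomparable}
\text{distinct weights in the same $A$-orbit are incomparable.}
\end{equation}

%--------------------------------------------------------------------------
\subsection{Twisted group algebras}
\label{ss:algebras}
%--------------------------------------------------------------------------

For $\lambda \in \bXp$, let $N^\lambda \subset N$ and $A^\lambda \subset A$ be its stabilizers, and let $G^\lambda \subset G$ be the preimage of $A^\lambda$. Define
\[
\sA^\lambda = R[N^\lambda] \big/ \bigl( t - \lambda(t) : t \in T(R) \bigr),
\]
where $R[N^\lambda]$ is the group algebra of the abstract group $N^\lambda$. Because $N^\lambda$ fixes $\lambda$, the left ideal generated by the elements $t-\lambda(t)$ is already two-sided. So $\sA^\lambda$ is free over $R$ with basis $(n_a)_{a \in A^\lambda}$, and
\begin{equation}
\label{eqn:mult}
n_a n_b = \lambda(n_{ab}^{-1} n_a n_b) \cdot n_{ab}.
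\end{equation}

An $\sA^\lambda$-module $E$ is just a representation of $N^\lambda$ on which $T(R)$ acts by $\lambda$. For $n \in N$, let ${}^nE$ be the $\sA^{n\lambda}$-module obtained by letting $m \in N^{n\lambda}$ act on $E$ as $n^{-1}mn$. If $n \in N^\lambda$, the action of $n$ is an isomorphism ${}^nE \simto E$. For any $G$-module $V$, the weight space $V_\lambda$ is an $\sA^\lambda$-module, and the action of $n \in N$ is an isomorphism
\begin{equation}
\label{eqn:conj}
{}^n(V_\lambda) \simto V_{n\lambda}.
\end{equation}

\emph{From here until the end of Section~\ref{sec:hw}, $R = \bk$ is a field.} A \emph{pair} $(\lambda,E)$ consists of $\lambda \in \bXp$ and an isomorphism class $E$ of simple $\sA^\lambda$-modules. The rule $n \cdot (\lambda,E) = (n\lambda, {}^nE)$ is an action of $N$ on pairs, and $N^\lambda$ fixes $(\lambda,E)$. In particular the action factors through $A$. We write $[\lambda,E]$ for the orbit of $(\lambda,E)$, and $\sS$ for the set of orbits.

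%--------------------------------------------------------------------------
\subsection{Reminder on the connected case}
%--------------------------------------------------------------------------

For $\lambda \in \bXp$, let $\nabla(\lambda) = \Ind_B^{G^\circ} \lambda$, let $L(\lambda)$ be its simple socle, and let $\Delta(\lambda)$ be the Weyl module. The letter $M$ will stand for any one of $L$, $\Delta$, $\nabla$. For a $G^\circ$-module $V$, let $V_\lambda^+$ be the space of $U^+$-invariants in $V_\lambda$. We use the following facts from~\cite[II.1.19, Chapter~II.2 and~II.4.13]{jantzen}.
\begin{enumerate}
\item[(C1)]
All weights of $M(\lambda)$ are $\le \lambda$, the space $M(\lambda)_\lambda$ is a line $\bk v_\lambda$, and $\End_{G^\circ}(M(\lambda)) = \bk$.
\item[(C2)]
The vector $v_\lambda$ generates $\Delta(\lambda)$, and evaluation at $v_\lambda$ is an isomorphism $\Hom_{G^\circ}(\Delta(\lambda),V) \simto V_\lambda^+$.
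\item[(C3)]
Maximal weights of $V$ are dominant. If $V$ has no weight $>\lambda$, then $V_\lambda^+ = V_\lambda$.
\item[(C4)]
$\Ext^i_{G^\circ}(\Delta(\lambda),\nabla(\mu)) = 0$ for all $\lambda, \mu \in \bXp$ and all $i>0$.
\end{enumerate}

%--------------------------------------------------------------------------
\subsection{Induced modules}
%--------------------------------------------------------------------------

Fix $\lambda \in \bXp$. Below, $h$ denotes a point of $G^\circ$ with values in any $\bk$-algebra.

\begin{lem}
\label{lem:sigma}
For $n \in N^\lambda$ there is a unique $\sigma(n) \in \GL(M(\lambda))$ which fixes $v_\lambda$ and satisfies $\sigma(n) h \sigma(n)^{-1} = nhn^{-1}$ as operators on $M(\lambda)$, for all $h$. The map $\sigma$ is a homomorphism, and $\sigma(t) = \lambda(t)^{-1} t$ for $t \in T(\bk)$.
\end{lem}

\begin{proof}
Conjugation by $n$ is an automorphism of $(G^\circ,B,T)$ that fixes $\lambda$, so the twist of $M(\lambda)$ by it is isomorphic to $M(\lambda)$. By~(C1), such an isomorphism is unique up to a scalar and preserves the line $\bk v_\lambda$. This gives existence and uniqueness. The other assertions follow from uniqueness.
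\end{proof}

If $E$ is any $\sA^\lambda$-module, then $G^\lambda$ acts on $E \otimes M(\lambda)$ by
\begin{equation}
\label{eqn:action}
nh \cdot (u \otimes v) = nu \otimes \sigma(n) h v \qquad (n \in N^\lambda).
\end{equation}
Indeed, by Lemma~\ref{lem:sigma} this is an action of $N^\lambda \ltimes G^\circ$ in which the elements $(t,t^{-1})$, $t \in T(\bk)$, act trivially. Set
\[
M(\lambda,E) = \Ind_{G^\lambda}^G \bigl( E \otimes M(\lambda) \bigr).
\]

Induction to $G$ from $G^\lambda$ or from $G^\circ$ is a finite direct sum over cosets. As for finite groups, it is exact, it is both left and right adjoint to restriction, and it commutes with duality. The sum over cosets and~\eqref{eqn:incomparable} give
\begin{equation}
\label{eqn:restrict}
M(\lambda,E)|_{G^\circ} \cong \bigoplus_{\mu \in A\lambda} M(\mu)^{\oplus \dim E},
\qquad
M(\lambda,E)_\lambda = E \otimes v_\lambda \cong E,
\end{equation}
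where the last isomorphism is $\sA^\lambda$-linear. For $E \neq 0$, the maximal weights of $M(\lambda,E)$ are exactly the elements of $A\lambda$. The $G$-modules $L(\lambda,E)$ and $\Delta(\lambda,E)$ are generated by their $\lambda$-weight spaces.

\begin{prop}
\label{prop:univ}
For any $\sA^\lambda$-module $E$ and any $G$-module $V$, restriction to the $\lambda$-weight space is an isomorphism
\[
\Hom_G(\Delta(\lambda,E), V) \simto \Hom_{\sA^\lambda}(E, V_\lambda^+).
\]
\end{prop}

\begin{proof}
The left side equals $\Hom_{G^\lambda}(E \otimes \Delta(\lambda), V)$. By~(C2), the $G^\circ$-module maps $\varphi : E \otimes \Delta(\lambda) \to V$ correspond bijectively to the linear maps $\psi : E \to V_\lambda^+$, through $\psi(u) = \varphi(u \otimes v_\lambda)$. For $n \in N^\lambda$, the map $n \varphi n^{-1}$ corresponds to $n \psi n^{-1}$, since $\sigma(n)$ fixes $v_\lambda$. So $\varphi$ commutes with $N^\lambda$ if and only if $\psi$ does.
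\end{proof}

%--------------------------------------------------------------------------
\subsection{Classification}
%--------------------------------------------------------------------------

\begin{lem}
\label{lem:head}
For any pair $(\lambda,E)$, the $G$-module $L(\lambda,E)$ is simple, and it is the quotient of $\Delta(\lambda,E)$ by its unique maximal submodule.
\end{lem}

\begin{proof}
Both modules are generated by their $\lambda$-weight space $E$, which is a simple $\sA^\lambda$-module. So a proper submodule $V$ of either one has $V_\lambda = 0$, and hence $V_\mu = 0$ for all $\mu \in A\lambda$. For $L(\lambda,E)$ this forces $V = 0$, by~\eqref{eqn:restrict}. For $\Delta(\lambda,E)$ it shows that the sum of all proper submodules is proper. Finally, by~(C3) and Proposition~\ref{prop:univ}, the identity of $E$ extends to a nonzero map $\Delta(\lambda,E) \to L(\lambda,E)$.
\end{proof}

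\begin{thm}
\label{thm:simples}
The rule $[\lambda,E] \mapsto L(\lambda,E)$ is a well-defined bijection from $\sS$ to the set of isomorphism classes of simple $G$-modules. Its inverse sends $V$ to $[\lambda,V_\lambda]$, where $\lambda$ is any maximal weight of $V$.
\end{thm}

\begin{proof}
Let $V$ be simple, and let $\lambda$ be any maximal weight of $V$. Choose a simple $\sA^\lambda$-submodule $E \subset V_\lambda$. By~(C3) and Proposition~\ref{prop:univ}, there is a nonzero map $\Delta(\lambda,E) \to V$. Lemma~\ref{lem:head} gives $V \cong L(\lambda,E)$, and so $V_\lambda = E$. Thus $(\lambda,V_\lambda)$ is a pair, and $V \cong L(\lambda,V_\lambda)$.

Conversely, take any pair $(\lambda,E)$ and put $V = L(\lambda,E)$. By~\eqref{eqn:conj} and~\eqref{eqn:restrict}, the pairs $(\mu,V_\mu)$ with $\mu$ a maximal weight of $V$ make up exactly the orbit $[\lambda,E]$. So $V$ determines this orbit, and by the first paragraph every member of the orbit gives back $V$.
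\end{proof}

%--------------------------------------------------------------------------
\subsection{Comparison of definitions}
%--------------------------------------------------------------------------

We check that, for $\bk$ algebraically closed, our objects are those of~\cite{ahr}. This is not used in any proof.

In~\cite[\S\S 2.3--2.5]{ahr} one chooses lifts $\iota(a) \in G$ and, for $a \in A^\lambda$, operators $\theta_a \in \GL(L(\lambda))$ with $\theta_a^{-1} h \theta_a = \iota(a) h \iota(a)^{-1}$. The algebra there has a basis $(\rho_a)$ with $\rho_a\rho_b = \alpha(a,b)\rho_{ab}$, where the scalar $\alpha(a,b)$ is defined by
\[
\bigl( \iota(ab)^{-1}\iota(a)\iota(b) \bigr)\, \theta_b \theta_a = \alpha(a,b)\, \theta_{ab}.
\]
The element $\iota(a)h$ is made to act on $E \otimes L(\lambda)$ by $\rho_a \otimes \theta_a^{-1} h$.

Write $\iota(a) = n_a h_a$ with $h_a \in G^\circ$. By~(C1), $\sigma(n_a)h_a = c_a \theta_a^{-1}$ for some $c_a \in \bk^\times$. Put $\rho_a = c_a n_a$ in our algebra $\sA^\lambda$. Then~\eqref{eqn:action} makes $\iota(a)h$ act by $\rho_a \otimes \theta_a^{-1}h$. Since this is a group action for $E = \sA^\lambda$, we get $\rho_a \rho_b = \alpha(a,b) \rho_{ab}$. So the algebras agree, and so do the modules $L(\lambda,E)$. The same holds for $\Delta(\lambda,E)$ and $\nabla(\lambda,E)$: in~\cite{ahr} the $\theta_a$ are lifted along $\Delta(\lambda) \to L(\lambda) \to \nabla(\lambda)$, and $\sigma(n)$ commutes with these maps.

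Finally, the action in~\cite[\S 2.8]{ahr} sends $(\lambda,E)$ to the pair $(a\lambda,E')$ for which $E' \otimes L(a\lambda)$ is the twist of $E \otimes L(\lambda)$ by $\iota(a)$. This is isomorphic to the twist by $n_a$. Passing to the $a\lambda$-weight space gives $E' \cong {}^{n_a}E$, so the two actions agree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The highest weight structure}
\label{sec:hw}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The field $\bk$ remains arbitrary until~\S\ref{ss:hw}.

%--------------------------------------------------------------------------
\subsection{The poset}
\label{ss:poset}
%--------------------------------------------------------------------------

Declare that $[\mu,E'] < [\lambda,E]$ if $a\mu < \lambda$ for some $a \in A$. This relation is transitive because $A$ preserves $\le$, and it is irreflexive by~\eqref{eqn:incomparable}. Each element of $\sS$ has only finitely many elements below it, since the same is true in $\bXp$ and each $\sA^\mu$ is finite-dimensional.

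\begin{lem}
\label{lem:triangular}
Let $(\lambda,E)$ be a pair. Let $V$ be a $G$-module such that $V_\lambda \cong E$ and every weight of $V$ is $\le$ some element of $A\lambda$. Then $L(\lambda,E)$ occurs once as a composition factor of $V$, and every other factor $L(\mu,E')$ has $[\mu,E'] < [\lambda,E]$.
\end{lem}

\begin{proof}
If $L(\mu,E')$ is a composition factor, then $\mu \le a\lambda$ for some $a$. If the inequality is strict, then $[\mu,E'] < [\lambda,E]$, and the $\lambda$-weight space of the factor is zero because $\hgt(\mu) < \hgt(\lambda)$. Otherwise the factor has the form $L(\lambda,E'')$, with $\lambda$-weight space $E''$. Taking the $\lambda$-weight space is exact and $V_\lambda \cong E$ is simple. So the second case occurs exactly once, with $E'' \cong E$.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Semisimplicity}
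%--------------------------------------------------------------------------

\begin{lem}
\label{lem:maschke}
If $|A|$ is invertible in $\bk$, then $\sA^\lambda$ is semisimple.
\end{lem}

\begin{proof}
This is Maschke's argument. Let $f$ be a linear projection of an $\sA^\lambda$-module onto a submodule. Since $T(\bk)$ acts by scalars, $nfn^{-1}$ depends only on the image of $n \in N^\lambda$ in $A^\lambda$. The average of these maps over $A^\lambda$ is an $\sA^\lambda$-linear projection onto the same submodule.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Standard and costandard objects}
\label{ss:hw}
%--------------------------------------------------------------------------

Let $\sC = \Rep(G)$ be the category of finite-dimensional $G$-modules. For each $s \in \sS$, choose a pair $(\lambda,E)$ in $s$ and put $M_s = M(\lambda,E)$. For $\sT \subset \sS$, let $\sC_\sT$ be the full subcategory of modules whose composition factors are among the $L_t$ with $t \in \sT$. The axioms below are the definition of a highest weight category used in~\cite[\S 3.5]{ahr}.

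\begin{thm}
\label{thm:hw}
Suppose that $\bk$ is algebraically closed and that $|A|$ is invertible in $\bk$. Then $\sC$ is a highest weight category with weight poset $\sS$, standard objects $\Delta_s$ and costandard objects $\nabla_s$. That is, there are maps $\Delta_s \to L_s \to \nabla_s$ such that, for all $s \in \sS$:
\begin{enumerate}
\item \label{it:fin}
the set $\{t \mid t \le s\}$ is finite;
\item \label{it:end}
$\End_G(L_s) = \bk$;
\item \label{it:proj}
if $\sT \subset \sS$ is downward closed and $s$ is a maximal element of $\sT$, then in $\sC_\sT$ the map $\Delta_s \to L_s$ is a projective cover and $L_s \to \nabla_s$ is an injective envelope;
\item \label{it:ker}
$\ker(\Delta_s \to L_s)$ and $\operatorname{coker}(L_s \to \nabla_s)$ lie in $\sC_{\{t \mid t<s\}}$;
\item \label{it:ext}
$\Ext^2_\sC(\Delta_s,\nabla_t) = 0$ for all $t \in \sS$.
\end{enumerate}
\end{thm}

\begin{proof}
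Property~\eqref{it:fin} was noted in~\S\ref{ss:poset}, and~\eqref{it:end} is Schur's lemma. Let $(\lambda,E)$ be the pair chosen in $s$.

\emph{Standard objects.} Lemma~\ref{lem:head} provides the surjection $\Delta_s \to L_s$, and Lemma~\ref{lem:triangular} gives~\eqref{it:ker} for it. In the situation of~\eqref{it:proj}, it follows that $\Delta_s \in \sC_\sT$. No $V \in \sC_\sT$ has a weight $>\lambda$, since the composition factor containing that weight would have a label $>s$. So on $\sC_\sT$, (C3) and Proposition~\ref{prop:univ} give
\[
\Hom_G(\Delta_s,V) \cong \Hom_{\sA^\lambda}(E,V_\lambda).
\]
This is exact in $V$, by Lemma~\ref{lem:maschke}. Hence $\Delta_s$ is projective in $\sC_\sT$. By Lemma~\ref{lem:head} it is the projective cover of $L_s$.

\emph{Costandard objects.} Replace $B$ by the opposite Borel subgroup, and mark the resulting modules with a prime. This leaves $N$ unchanged and reverses the order on $\bX$. We have $L(\lambda)^* \cong L'(-\lambda)$ and $\nabla(\lambda)^* \cong \Delta'(-\lambda)$, and the contragredient of $\sigma(n)$ satisfies the conditions of Lemma~\ref{lem:sigma}. Therefore
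\[
L(\lambda,E)^* \cong L'(-\lambda,E^*), \qquad \nabla(\lambda,E)^* \cong \Delta'(-\lambda,E^*).
\]
The map $[\lambda,E] \mapsto [-\lambda,E^*]$ is an isomorphism between the two posets. So the claims about $\nabla_s$ in~\eqref{it:proj} and~\eqref{it:ker} are dual to those just proved.

\emph{Vanishing.} By Proposition~\ref{prop:univ} and~(C2), the modules $\Delta(\lambda,\sA^\lambda)$ and $\Ind_{G^\circ}^G \Delta(\lambda)$ both represent the functor $V \mapsto V_\lambda^+$, so they are isomorphic. By Lemma~\ref{lem:maschke}, $E$ is a direct summand of $\sA^\lambda$. Hence $\Ext^i_\sC(\Delta_s,\nabla_t)$ is a direct summand of
\[
\Ext^i_\sC \bigl( \Ind_{G^\circ}^G \Delta(\lambda), \nabla_t \bigr) \cong \Ext^i_{G^\circ}(\Delta(\lambda), \nabla_t),
\]
where the isomorphism holds because induction and restriction are exact adjoint functors. The right side vanishes for all $i>0$, by~\eqref{eqn:restrict} and~(C4).
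\end{proof}

By~\eqref{it:proj}, the modules $\Delta_s$ and $\nabla_s$ are independent, up to isomorphism, of the pair chosen in $s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decomposition map}
\label{sec:groth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%--------------------------------------------------------------------------
\subsection{Setting}
%--------------------------------------------------------------------------

Let $\O$ be a strictly Henselian discrete valuation ring, with fraction field $\K$ and (separably closed) residue field $\F$. Let $G$ be an affine $\O$-group scheme with a closed normal reductive subgroup $G^\circ$. Assume that $G/G^\circ$ is the constant group scheme of a finite group $A$ whose order is invertible in $\O$.

A reductive group scheme splits \'etale-locally~\cite[Exp.~XXII, 2.3]{sga3}, and \'etale coverings of $\operatorname{Spec} \O$ have sections. So $G^\circ$ is split, and \S\S\ref{ss:normalizer}--\ref{ss:algebras} apply with $R = \O$. For $G_\K$ and $G_\F$ we use the base changes of $T$, $B$ and the elements $n_a$. Then $\bX$, its order and its $A$-action are the same over all three rings. Indicating the ring by a subscript, we get from~\eqref{eqn:mult} that
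\[
\sA^\lambda_\K = \K \otimes_\O \sA^\lambda_\O, \qquad \sA^\lambda_\F = \F \otimes_\O \sA^\lambda_\O.
\]

%--------------------------------------------------------------------------
\subsection{Statement}
%--------------------------------------------------------------------------

Let $\sK(G)$, $\sK(G_\K)$ and $\sK(G_\F)$ be the Grothendieck groups of modules of finite type over $\O$, $\K$ and $\F$. Let $\sK_{\mathrm{pr}}(G)$ be that of the $G$-modules which are $\O$-free of finite rank. There are homomorphisms
\begin{equation}
\label{eqn:groth}
\sK_{\mathrm{pr}}(G) \xrightarrow{\ i\ } \sK(G) \xrightarrow{\ j\ } \sK(G_\K) \xrightarrow{\ d_G\ } \sK(G_\F).
\end{equation}
Here $i$ is induced by inclusion, and $j$ by $\K \otimes_\O (-)$. Every $G_\K$-module $V$ contains a $G$-stable lattice $V_\O$, and $d_G[V] = [\F \otimes_\O V_\O]$ for any such lattice~\cite[Th\'eor\`eme~2]{serre}. The composite of the three maps is thus induced by $\F \otimes_\O (-)$.

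\begin{thm}
\label{thm:groth}
The maps $i$, $j$ and $d_G$ in~\eqref{eqn:groth} are isomorphisms.
\end{thm}

For any flat affine group scheme over a discrete valuation ring, $i$ is bijective~\cite[Proposition~4]{serre}, and $j$ is bijective as soon as $d_G$ is surjective~\cite[Th\'eor\`eme~3]{serre}. As in~\cite{ahr}, it therefore remains to treat $d_G$.

%--------------------------------------------------------------------------
\subsection{Splitting the twisted group algebras}
%--------------------------------------------------------------------------

\begin{lem}
\label{lem:split}
There are nonzero free $\O$-modules $P_1, \dots, P_r$ of finite rank such that $\sA^\lambda_\O \cong \prod_k \End_\O(P_k)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:maschke}, $\sA^\lambda_\F$ is semisimple and remains so over an algebraic closure of $\F$. Its center is therefore \'etale. As $\F$ is separably closed, this center is a product of copies of $\F$, and every central simple $\F$-algebra is split~\cite[\S 2.2]{gs}. So $\sA^\lambda_\F$ is a product of matrix algebras over $\F$.

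Choose a rank-one idempotent $\bar e_k$ in each factor, and lift it to an idempotent $e_k \in \sA^\lambda_\O$. This is possible because, for any lift $x$ of $\bar e_k$, the ring $\O[x]$ is a product of local rings, $\O$ being Henselian. Put $P_k = \sA^\lambda_\O e_k$. The action map $\sA^\lambda_\O \to \prod_k \End_\O(P_k)$ is a map of finite free $\O$-modules which becomes bijective over $\F$. Hence it is bijective.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Triangularity of \texorpdfstring{$d_G$}{dG}}
%--------------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:groth}]
Let $\lambda$ run over representatives of the $A$-orbits in $\bXp$. For each $\lambda$, let $P$ run over the modules $P_k$ of Lemma~\ref{lem:split}. For $\bk = \K$ or $\F$, the modules $\bk \otimes_\O P$ are the distinct simple $\sA^\lambda_\bk$-modules. Recall that $A^\lambda$ fixes every pair $(\lambda,E)$. So by Theorem~\ref{thm:simples}, the classes of the modules $L_\bk(\lambda, \bk \otimes_\O P)$ form a basis of $\sK(G_\bk)$. The two bases are thereby indexed by the same poset $\sS$.

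Let $V = L_\K(\lambda, \K \otimes_\O P)$, and let $V_\O$ be any $G$-stable lattice in $V$. Since $T$ is split, $V_\O$ is the direct sum of its weight spaces, and these commute with base change. Hence $\F \otimes_\O V_\O$ has the same weights as $V$. Its $\lambda$-weight space is the reduction of $(V_\O)_\lambda$, which is an $\sA^\lambda_\O$-stable lattice in $V_\lambda \cong \K \otimes_\O P$. This reduction is a module for the factor $\End_\F(\F \otimes_\O P)$ of $\sA^\lambda_\F$, and its dimension is the rank of $P$. So it is isomorphic to $\F \otimes_\O P$. Lemma~\ref{lem:triangular} now gives
\[
d_G \bigl[ L_\K(\lambda, \K \otimes_\O P) \bigr] = \bigl[ L_\F(\lambda, \F \otimes_\O P) \bigr] + (\text{basis elements with smaller labels}).
\]
Thus $d_G$ is unitriangular. Each element of $\sS$ has finitely many elements below it, so $d_G$ is bijective.
\end{proof}

\end{document}
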